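\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,width=15cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trs}{\operatorname{Tr_s}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}

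\begin{document}

\title[Descent, the Dirac inequality, and the Ruelle zeta function]{Parabolic descent, the Dirac inequality, and the Ruelle zeta function on locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's theorem on the Ruelle zeta function of a closed odd dimensional locally symmetric orbifold twisted by an arbitrary flat bundle. The zeta function is meromorphic, its leading term at zero is given by determinants of the flat Laplacian, and near an acyclic unitary twist its value at zero is the Cappell--Miller torsion. Parabolic descent and the local Lefschetz theorem replace Bismut's orbital integral formula. Parthasarathy's Dirac inequality replaces the theory of Harish-Chandra modules and the classification of cohomological unitary representations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

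Our aim is to give a short proof of a theorem of Shen \cite{S20}, which compares a twisted Ruelle zeta function at zero with the complex valued analytic torsion of Cappell and Miller \cite{CM}.

For closed odd dimensional hyperbolic manifolds and acyclic unitary twists, Fried \cite{F86} identified the value of the zeta function at zero with the square of the Ray--Singer torsion. He conjectured that this persists in greater generality \cite{F87}. For locally symmetric spaces the conjecture was proved by Shen \cite{S18}, completing work of Moscovici and Stanton \cite{MS}. Shen and Yu \cite{SY} treated orbifolds. Non unitary twists were studied on hyperbolic manifolds by M\"uller \cite{M20} and Spilioti \cite{Sp}, and on all odd dimensional locally symmetric spaces in \cite{S20}.

We begin with the objects that enter the theorem.

\subsection{The torsion of Cappell--Miller}
Let $G$ be a closed connected group of real matrices, stable under transposition, with Cartan involution $\theta$, maximal compact subgroup $K$, and Cartan decomposition $\fg=\fp\oplus\fk$. Fix a symmetric bilinear form $B$ on $\fg$, invariant under $G$ and $\theta$, positive definite on $\fp$ and negative definite on $\fk$. It makes $X=G/K$ a Riemannian symmetric space. Throughout, $m=\dim X$ is odd.

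Let $\Gamma\subset G$ be discrete and cocompact, possibly with torsion, and put $Z=\Gamma\backslash X$. A representation $\rho:\Gamma\to\mathrm{GL}_r(\bC)$ defines a flat bundle $F$ on $Z$. The Hodge Laplacian of $X$ acts on $\Omega^\bullet(Z,F)=(\Omega^\bullet(X)\otimes\bC^r)^\Gamma$, where it is called the flat Laplacian $\Box^Z$. With $\det^*$ the regularised product of the nonzero eigenvalues (Section \ref{sdet}), put
\begin{equation}
T^*(F)=\prod_{i=1}^m{\det}^*\big(\Box^Z|_{\Omega^i(Z,F)}\big)^{(-1)^ii}.
\end{equation}
When $\Box^Z$ is invertible, this is the Cappell--Miller torsion $T_{\rm CM}(F)$, in the convention of \cite{S20}.

\subsection{The zeta function of Ruelle}
Every $\gamma\in\Gamma$ is semisimple. Its displacement function attains its minimum $\ell_\gamma$ on a symmetric subspace $X_\gamma\subset X$, and $\gamma$ is called elliptic if $\ell_\gamma=0$. Write $G_\gamma,\Gamma_\gamma$ for its centralisers, and $[\Gamma_+]$ for the set of nonelliptic conjugacy classes of $\Gamma$.

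If $[\gamma]\in[\Gamma_+]$, the closed geodesics in this class form the compact orbifold $B_\gamma=\Gamma_\gamma\backslash X_\gamma$, on which $\mathbb S^1$ acts by rotation. Let $n_\gamma$ and $m_\gamma$ be the orders of the kernels of the actions of $\Gamma_\gamma$ on $X_\gamma$ and of $\mathbb S^1$ on $B_\gamma$. (If $\Gamma$ is torsion free, $n_\gamma=1$.) Following \cite{F87,SY}, set
\begin{equation}\label{eqR}
\chi_\gamma=\frac{\chi_{\rm orb}(B_\gamma/\mathbb S^1)}{n_\gamma m_\gamma},\qquad
R_\rho(\sigma)=\exp\sum_{[\gamma]\in[\Gamma_+]}\chi_\gamma\Tr[\rho(\gamma)]e^{-\sigma\ell_\gamma}.
\end{equation}

\subsection{The main result}
Let $\rho_0$ be unitary, with flat bundle $(F_0,\nabla^{F_0})$. We say that $\rho$ is \emph{$\epsilon$-close} to $\rho_0$ if $F$ is isomorphic to $(F_0,\nabla^{F_0}+\alpha)$ with $\sup|\alpha|\le\epsilon$. The following is \cite[Theorems 0.1 and 0.2]{S20}, except that there $\alpha$ is required to be small in a $C^k$ norm.

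\begin{thm}\label{main}
\begin{enumerate}[i)]
\item The series in \eqref{eqR} converges absolutely for $\Re\sigma\gg1$, and $R_\rho$ continues meromorphically to $\bC$.
\item With the constants $C_\rho\in\bR^*$ and $r_\rho\in\mathbf Z$ given by \eqref{eqconst},
\[
R_\rho(\sigma)=C_\rho T^*(F)\sigma^{r_\rho}+\cO(\sigma^{r_\rho+1})\qquad(\sigma\to0).
\]
\item For each acyclic unitary $\rho_0$ there is $\epsilon>0$ such that, for all $\rho$ that are $\epsilon$-close to $\rho_0$, the operator $\Box^Z$ is invertible, $C_\rho=1$ and $r_\rho=0$. Hence $R_\rho(0)=T_{\rm CM}(F)$.
\end{enumerate}
\end{thm}

\subsection{Earlier proofs}
The proof in \cite{S20} distinguishes cases according to the fundamental rank and the centre of $G$. For i) and ii), it uses the structure of groups of fundamental rank one, and the orbital integrals that were evaluated in \cite{S18,SY} by Bismut's formula \cite{B}. For iii), it studies the Harish-Chandra modules in $C^\infty(G,\bC^r)^\Gamma$ through their $\fn$-homology, using the character formula of Hecht--Schmid \cite{HS} and the classification theorems of Vogan--Zuckerman \cite{VZ}, Vogan \cite{V} and Salamanca-Riba \cite{SR}. The later paper \cite{S21} depends on the same classification theorems. We use none of these results.

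\subsection{The proof of Theorem \ref{main}}
We keep the strategy of \cite{F86,MS,S18}, which is to express $R_\rho$ through determinants of the Casimir operator on finitely many virtual bundles. The corresponding virtual representations $\tau_\mu$ of $K$ are, up to sign and indexing, those of \cite{S18,S20}. Two observations about them shorten the proof.

First, the restriction of $\tau_\mu$ to the stabiliser of a unit vector $a\in\fp$ is given by one formula, valid for \emph{every} $a$. Descent to the centraliser of $a$ therefore turns each nonelliptic orbital integral into a Gaussian times a Lefschetz number. This yields $\chi_\gamma$ directly, and proves the vanishing statements of \cite{MS} at the same time. Harish-Chandra's limit formula then gives the shape of the elliptic terms, which is all that we need of them.

Second, the highest weights occurring in $\tau_\mu$ lie in the convex hull of the weights of $\Lambda^\bullet\fp_\bC$. For a unitary twist, the Dirac inequality shows that a zero mode of the Casimir on such a $K$-type is a harmonic form. So all our operators are invertible at $\rho_0$, and hence nearby.

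The tools are classical. Descent is due to Harish-Chandra, and was applied to higher rank zeta functions by Deitmar \cite{De}. Index theorems for orbital integrals, like Lemma \ref{lemLef}, appear in \cite[Chapter 7]{B} and \cite{WW,HW}. The use of Weyl group invariance to lift characters to $K$ is taken from \cite{S20}. The $K$-types in the above convex hull are the unitarily small ones of Salamanca-Riba and Vogan \cite{SRV}. Lemma \ref{lemsmall}, which we prove directly, is a form of the known bound on their spin norm (see \cite[Sections 6, 7]{SRV} and \cite{Do}). The last perturbation step follows \cite{M20}.

\subsection{Organisation of the article}
Section \ref{S1} collects the analytic preliminaries. The $\tau_\mu$ are constructed in Section \ref{S2}, and their orbital integrals are computed in Section \ref{S3}. Parts i) and ii) are proved in Section \ref{S4}, and part iii) in Section \ref{S5}.

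\subsection{Notation}
We write $R(K)$ for the representation ring of the connected group $K$, and identify its elements with their characters. We fix a maximal torus $T\subset K$, with Lie algebra $\ft$ and Weyl group $W$. A superscript $k$ or $T$ denotes fixed points. We put $\Lambda_{-1}E=\sum(-1)^i\Lambda^iE$, and write $\Trs$ for the supertrace. Haar measures on $G$ and on its reductive subgroups are normalised so that the maximal compact subgroup has volume one and the quotient carries its Riemannian measure. The letters $A,c$ denote positive constants that may change from line to line.

\section{The trace formula and the regularised determinant}\label{S1}

Here we set up the heat kernel on $X$, the trace formula with a non unitary twist (due to M\"uller \cite{M11}), and the determinants.

\subsection{The heat kernel}\label{sheat}
Let $(e_i)$ and $(x_j)$ be orthonormal bases of $(\fp,B)$ and $(\fk,-B)$. They act on $G$ as left invariant vector fields. The Casimir operator is
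\[
C^\fg=-\sum e_i^2+\sum x_j^2 .
\]
Let $\tau$ be a unitary representation of $K$ on $E_\tau$. Sections of $G\times_KE_\tau$ are functions $u:G\to E_\tau$ with $u(gk)=\tau(k)^{-1}u(g)$. On them, $C^\fg$ is the Bochner Laplacian plus the constant matrix $\sum\tau(x_j)^2$. For $\tau=\Lambda^i\fp^*$ it is the Hodge Laplacian, by Kuga's lemma \cite[Section II.2]{BW}. Write
\[
(e^{-tC^\fg}u)(g)=\int_Gp_t^\tau(g^{-1}g')u(g')\,dg',\qquad p^\tau_t(kgk')=\tau(k)p^\tau_t(g)\tau(k').
\]
With $|g|=d(K,gK)$, we have the standard Gaussian bound
\begin{equation}\label{eqGauss}
|p_t^\tau(g)|\le At^{-m/2}e^{At-c|g|^2/t},
\end{equation}
and similar bounds for derivatives. In particular $p_t^\tau$ lies in Harish-Chandra's Schwartz space \cite[Proposition 2.4]{BM}.

Volumes of balls grow at most exponentially. So if $u_t$ solves the heat equation and grows at most exponentially in $|g|$, together with its derivatives, then $u_t=e^{-tC^\fg}u_0$. Indeed, the $s$-derivative of $e^{-(t-s)C^\fg}u_s$ vanishes by integration by parts.

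The function $f_t^\tau=\Tr p_t^\tau$ is invariant under conjugation by $K$. It is additive in $\tau$, so it is defined for $\tau\in R(K)$. For semisimple $\gamma\in G$, put
\[
O_\gamma(f)=\int_{G_\gamma\backslash G}f(g^{-1}\gamma g)\,dg .
\]
All of this applies to the possibly disconnected reductive subgroups met below, which we indicate by a superscript.

\subsection{The trace formula}
Let $C^{\tau,\rho}$ be the operator induced by $C^\fg$ on sections over $Z$, that is, on functions $u:G\to E_\tau\otimes\bC^r$ with $u(\gamma gk)=\tau(k)^{-1}\rho(\gamma)u(g)$.

\begin{prop}\label{proptrace}
The group $\Gamma$ has finitely many elliptic classes. For $t>0$,
\begin{equation}\label{eqtrace}
\Tr e^{-tC^{\tau,\rho}}=\sum_{[\gamma]}\Tr[\rho(\gamma)]\vol(\Gamma_\gamma\backslash G_\gamma)\,O_\gamma(f_t^\tau),
\end{equation}
and the absolute values of the nonelliptic terms have sum at most $Ae^{At-c/t}$.
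\end{prop}

\begin{proof}
Fix a relatively compact fundamental domain $\mathcal F\subset G$ for $\Gamma$. A class with $\ell_\gamma\le1$ has a representative with $|g^{-1}\gamma g|\le1$ for some $g\in\mathcal F$, so there are finitely many such classes. This proves the first claim, and gives $\ell_0>0$ with $\ell_\gamma\ge\ell_0$ on $[\Gamma_+]$.

The word length on $\Gamma$ is at most $A(1+|\gamma|)$. Hence $|\rho(\gamma)|\le Ae^{A|\gamma|}$, and $\sum_\gamma|\rho(\gamma)|e^{-\lambda|\gamma|}<\infty$ for large $\lambda$. For $g\in\mathcal F$, the number $d=|g^{-1}\gamma g|$ differs from $|\gamma|$ by a bounded amount. If $\gamma$ is nonelliptic, then $d\ge\ell_0$, so
\[
\frac{cd^2}t\ge\frac{c\ell_0^2}{2t}+\lambda d-\frac{\lambda^2t}{2c}.
\]
By \eqref{eqGauss}, the sum of $|\rho(\gamma)|\,|p_t^\tau(g^{-1}\gamma g)|$ over nonelliptic $\gamma$ is thus at most $Ae^{At-c/t}$, uniformly on $\mathcal F$.

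Sections over $Z$ grow at most exponentially on $G$. So $e^{-tC^{\tau,\rho}}$ is given by the kernel $\sum_\gamma p_t^\tau(g^{-1}\gamma g')\otimes\rho(\gamma)$ on the compact manifold $\Gamma\backslash G$. Integrate its trace over the diagonal and group the terms by conjugacy classes.
\end{proof}

\subsection{The determinant}\label{sdet}
The operator $P=C^{\tau,\rho}$ is elliptic with principal symbol $|\xi|^2$. We recall what this implies \cite[Chapter II]{Sh}, \cite[Chapters 2, 6, 9]{BGV}; for orbifolds, one takes invariants on a finite manifold cover, which exists by Selberg's lemma. The spectrum of $P$ consists of eigenvalues $\lambda$ of finite algebraic multiplicities $m(\lambda)$, finitely many in each half plane $\Re\lambda\le\lambda_0$. The function
\[
\vartheta(t)=\Tr e^{-tP}-\sum_{\Re\lambda\le\lambda_0}m(\lambda)e^{-t\lambda}
\]
is $\cO(e^{-\lambda_0t})$ as $t\to\infty$, and has an asymptotic expansion in powers of $t^{1/2}$ as $t\to0$. For $\Re z>-\lambda_0$, define by meromorphic continuation in $s$
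\begin{equation}\label{eqdet}
\det(P+z)=\prod_{\Re\lambda\le\lambda_0}(\lambda+z)^{m(\lambda)}\cdot\exp\Big(-\frac{\partial}{\partial s}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-tz}\vartheta(t)\,dt\Big).
\end{equation}
This does not depend on $\lambda_0$, since $-\partial_s|_{s=0}(\lambda+z)^{-s}=\log(\lambda+z)$. So it is an entire function of $z$, and
\[
\det(P+z)={\det}^*(P)\,z^{m(0)}(1+\cO(z)),
\]
where the constant $\det^*(P)\neq0$ is the regularised determinant. For $\tau\in R(K)$, we extend traces and multiplicities additively, and determinants multiplicatively.

\section{A family of virtual representations of $K$}\label{S2}

We attach a graded representation to each unit vector of $\fp$, and then show that these representations fit together into elements of $R(K)$.

\subsection{The centraliser of a unit vector}
Let $a\in\fp$ have length one. Let $L_a\subset G$ and $K_a\subset K$ be its centralisers. Put
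\[
\fq_a=\{Y\in\fp:[a,Y]=0,\ Y\perp a\},\qquad M_a=\exp(\fq_a)K_a,\qquad X_a=M_a/K_a .
\]
Then $L_a=\exp(\bR a)\times M_a$. Let $\fl_a,\fm_a$ be the Lie algebras of $L_a,M_a$. Let $\fn_a$ be the sum of the eigenspaces of $\ad a$ with positive eigenvalue, so that $\fl_a\oplus\fn_a$ is a parabolic subalgebra. The map $1-\theta$ gives an isomorphism of $K_a$-modules
\begin{equation}\label{eqsplit}
\fp\simeq\bR a\oplus\fq_a\oplus\fn_a .
\end{equation}
For $l\in L_a$, put
\[
\delta_a(l)=\big|\det\Ad(l)|_{\fn_a}\big|,\qquad\Delta_a(l)=\delta_a(l)^{1/2}\det\big(1-\Ad(l)^{-1}|_{\fn_a}\big).
\]
Define $\varrho_a\in\fl_a\cap\fp$ by $B(\varrho_a,Y)=\frac12\Tr\ad(Y)|_{\fn_a}$ for $Y\in\fl_a$.

The $L_a$-module $\eta_a=H^\bullet(\fn_a,\bC)\otimes\delta_a^{1/2}$ is graded by parity. Its supercharacter is that of $\Lambda^\bullet\fn_a^*\otimes\delta_a^{1/2}$, namely $\Delta_a$. By Kostant's theorem \cite{Ko}, $C^{\fl_a}$ acts on $\eta_a$ by the scalar $-|\varrho_a|^2$. For $\mu\in\bR$, let $\eta_{a,\mu}\subset\eta_a$ be the $\mu$-eigenspace of $a$. Since $C^{\fl_a}=-a^2+C^{\fm_a}$, we get
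\begin{equation}\label{eqeta}
C^{\fm_a}|_{\eta_{a,\mu}}=\mu^2-|\varrho_a|^2,\qquad\Delta_a(e^{sa}k)=\sum_\mu e^{\mu s}\Trs\eta_{a,\mu}(k)\quad(k\in K_a).
\end{equation}

\subsection{The representations $\tau_\mu$}

\begin{prop}\label{proptau}
There are $\tau_\mu\in R(K)$, $\mu\in\bR$, all but finitely many zero, such that for every unit vector $a\in\fp$,
\begin{equation}\label{eqtau}
\tau_\mu|_{K_a}=\Lambda_{-1}(\fq_{a,\bC}^*)\otimes\eta_{a,\mu}\quad\text{in }R(K_a).
\end{equation}
They have the following properties.
\begin{enumerate}[(a)]
\item If $\dim\fp^T>1$, they all vanish.
\item $\tau_{-\mu}=\tau_\mu$.
\item $\sum_\mu\tau_\mu=-\sum_i(-1)^ii\,\Lambda^i\fp^*_\bC$.
\item Every weight with nonzero multiplicity in $\tau_\mu$ is a weight of $\Lambda^\bullet\fp_\bC$.
\end{enumerate}
\end{prop}

\begin{proof}
As $m$ is odd, $\fp^T$ contains a unit vector $b$. Every $k\in K$ is conjugate into $T$, so $\fp^k\ne0$. For a unit vector $a\in\fp^k$, put
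\[
\Phi(k,a,s)=\det(1-\Ad(k)|_{\fq_a})\,\Delta_a(e^{sa}k).
\]
This is unchanged when $k$ and $a$ are conjugated simultaneously by $K$. Applying $\theta$ shows that it is also unchanged under $a\mapsto-a$.

We claim that $\Phi$ does not depend on $a$. This is clear if the determinant vanishes for all $a$. Otherwise, choose $a$ with $\fq_a^k=0$, and let $a'\in\fp^k$ be any unit vector. On the orbit of $a'$ under the centraliser of $k$ in $K$, the function $B(\cdot,a)$ has a maximum, at $a''$ say. Then $[a'',a]\in\fk^k$ is orthogonal to $\fk^k$, so it is zero. Hence $a''\in(\bR a\oplus\fq_a)^k=\bR a$. Thus $a''=\pm a$, and the claim follows.

By \eqref{eqeta}, we can therefore write $\Phi(k,a,s)=\sum_\mu e^{\mu s}\tau_\mu(k)$, where the $\tau_\mu$ are class functions on $K$ that satisfy \eqref{eqtau} pointwise. Taking $a=b$, we see that finitely many of them are nonzero and that $\tau_\mu|_T\in R(T)^W=R(K)$.

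The space $\fp^T$ is abelian, since $[\fp^T,\fp^T]$ lies in $\fk^T=\ft$ and is orthogonal to $\ft$. So if $\dim\fp^T>1$, then $\fq_b^T\neq0$ and $\Phi=0$, which is (a). If $\fp^T=\bR b$, then $\fn_b^T=0$ by \eqref{eqsplit}. So $\fn_b$ is a sum of planes, on each of which $b$ acts by a scalar $\lambda$ and $k\in T$ by a rotation through an angle $\phi$. Such a plane contributes the factor $2\cosh\lambda s-2\cos\phi$ to $\Delta_b(e^{sb}k)$. This is even in $s$, which gives (b).

By \eqref{eqsplit}, for $k\in T$,
\[
\Phi(k,b,0)=\det(1-\Ad(k)|_{b^\perp})=-\frac d{dx}\Big|_{x=1}\det(1-x\Ad(k)|_\fp),
\]
which is (c). Finally, the weights of $\tau_\mu$ are among those of $\Lambda^\bullet(\fq_b\oplus\fn_b)^*_\bC$, so (d) also follows from \eqref{eqsplit}.
\end{proof}

\section{The orbital integrals}\label{S3}

We now compute the orbital integrals of $f_{\mu,t}=e^{t\mu^2}f_t^{\tau_\mu}$. Sections \ref{sdescent} and \ref{sLef} contain the two steps of the calculation. They are combined in Section \ref{snonell}, and Section \ref{sell} passes to the elliptic elements.

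A nonelliptic semisimple element is conjugate to
\begin{equation}\label{eqgamma}
\gamma=e^{\ell a}k,\qquad\ell=\ell_\gamma>0,\quad a\in\fp,\ |a|=1,\quad k\in K_a .
\end{equation}
Then $G_\gamma=\exp(\bR a)\times M_k$, where $M_k$ is the centraliser of $k$ in $M_a$, and $X_\gamma=\bR\times X_a^k$. The eigenvalues of $\Ad(\gamma)^{-1}$ on $\fn_a$ have modulus less than one, so $\Delta_a(\gamma)>0$. When $a$ is fixed, we drop it from $L_a,M_a,\fl_a,\fm_a,\fq_a,\fn_a,\delta_a$.

\subsection{Parabolic descent}\label{sdescent}

\begin{lem}\label{lemdescent}
For $\tau\in R(K)$ and $\gamma$ as in \eqref{eqgamma},
\[
O_\gamma(f^\tau_t)=e^{-t|\varrho_a|^2}\Delta_a(\gamma)^{-1}\,O^L_\gamma\big(f_t^{L,\tau|_{K_a}}\big).
\]
\end{lem}

\begin{proof}
We may assume that $\tau$ is a representation. Let $N=\exp\fn$. Then $G=LNK$, and we normalise $dn$ so that $dg=dl\,dn\,dk$. Extend a section $v$ of $L\times_{K_a}E_\tau$ to $G$ by
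\[
\widetilde v(nlk)=\delta(l)^{1/2}\tau(k)^{-1}v(l).
\]
If $(Y_i)$ and $(Y_i')$ are $B$-dual bases of $\fn$ and $\theta\fn$, then $\sum[Y_i,Y_i']=2\varrho_a$. Hence $C^\fg=C^\fl+2\varrho_a-2\sum Y_iY_i'$. Applied to a left $N$-invariant function, the last term vanishes on $L$. Conjugating the remaining terms by $\delta^{1/2}$ gives
\[
C^\fg\widetilde v=\big((C^\fl+|\varrho_a|^2)v\big)^{\sim}.
\]
So if $v$ has compact support, the extension of $e^{-t(C^\fl+|\varrho_a|^2)}v$ solves the heat equation on $X$. By \eqref{eqGauss} for $L$, it is bounded with its derivatives, so it equals $e^{-tC^\fg}\widetilde v$. Evaluating at the identity, and letting $v$ vary, we find
\begin{equation}\label{eqAbel}
\delta(l)^{1/2}\int_Np_t^\tau(ln)\,dn=e^{-t|\varrho_a|^2}p_t^{L,\tau|_{K_a}}(l).
\end{equation}

Let $y=l^{-1}\gamma l$ with $l\in L$. The map $n\mapsto y^{-1}n^{-1}yn$ is a diffeomorphism of $N$ with constant Jacobian $\det(1-\Ad(\gamma)^{-1}|_\fn)$. Therefore
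\[
\int_Nf^\tau_t(n^{-1}yn)\,dn=\Delta_a(\gamma)^{-1}\delta(y)^{1/2}\int_Nf^\tau_t(yn)\,dn .
\]
Insert the trace of \eqref{eqAbel} and integrate over $l\in G_\gamma\backslash L$.
\end{proof}

\subsection{A Lefschetz formula}\label{sLef}
For a symmetric space $Y$, let $e(Y)$ be the constant ratio of its Euler form to its Riemannian density. It is $0$ if $\dim Y$ is odd, and $1$ if $Y$ is a point.

We use the local Lefschetz theorem \cite[Theorem 6.11]{BGV} in the following form. Let $D_0$ be the de Rham--Dirac operator twisted by a Hermitian bundle $E$ with connection, and let $k$ be an isometry that lifts to these data. As $t\to0$, the supertrace on the diagonal of the kernel of $ke^{-tD_0^2}$ converges, as a distribution, to the Euler form of the fixed point set multiplied by $\Tr[k|_E]$.\footnote{The statement in \cite{BGV} is for orientation preserving isometries in even dimension, to which our case reduces as follows. Let $d=\dim X_a$. If $\dim X_a^k$ is odd, the supertrace is zero, since conjugation by the element $\widehat c_1\cdots\widehat c_d$ defined below multiplies it by $(-1)^d\det\Ad(k)|_\fq=-1$. If $\dim X_a^k$ is even and $d$ is odd, take the product with a line carrying a reflection, which contributes the factor $1$.}

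\begin{lem}\label{lemLef}
Let $\eta$ be a finite dimensional representation of $M$ on which $C^\fm$ acts by a scalar $\lambda$, and let $h_t=e^{t\lambda}f_t^{M,\Lambda_{-1}(\fq^*_\bC)\otimes\eta}$. For $k\in K_a$ and $t>0$,
\[
O^M_k(h_t)=e(X_a^k)\Tr\eta(k).
\]
\end{lem}

\begin{proof}
Let $e_1,\dots,e_d$ be an orthonormal basis of $\fq$. With $\varepsilon_i,\iota_i$ the exterior and interior products on $\Lambda^\bullet\fq^*$, put $c_i=\varepsilon_i-\iota_i$ and $\widehat c_i=\varepsilon_i+\iota_i$. On sections of $M\times_{K_a}(\Lambda^\bullet\fq^*\otimes\eta)$, consider the odd operators
\[
D_0=\sum c_ie_i,\qquad V=\sum\widehat c_i\,\eta(e_i).
\]
Here $D_0$ is the de Rham--Dirac operator of $X_a$ twisted by $M\times_{K_a}\eta$, and $V$ is a constant matrix. They anticommute, and Kuga's lemma \cite[Section II.2]{BW} states that $(D_0+V)^2=C^\fm-\lambda$. So $h_t=\Trs[q_te^{-tV^2}]$, where $q_t$ is the heat kernel of $D_0^2$. The odd matrix $V$ commutes with the even matrix $q_t(x)$, so $\Trs[q_t(x)V^{2j}]=0$ for $j\ge1$. Thus $h_t=\Trs q_t$.

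By nonpositive curvature, $d(x,kx)\ge c\,d(x,X_a^k)$ on $X_a$. With the Gaussian bounds, this makes the integrals below absolutely convergent. If $Q$ is the kernel of the odd operator $D_0e^{-tD_0^2/2}$, then
\[
\frac d{dt}O_k^M(h_t)=-\int_{M_k\backslash(M\times M)}\Trs\big[Q(x^{-1}ky)\,Q(y^{-1}x)\big]\,dx\,dy .
\]
The substitution $(x,y)\mapsto(ky,x)$ exchanges the two odd factors, so it changes the sign of the integral. Hence $O_k^M(h_t)$ is independent of $t$.

Let $\pi:X_a\to X_a^k$ be the orthogonal projection, and take $\psi\in C_c^\infty(X_a^k)$ with integral one. The group $M_k$ is unimodular and transitive on $X_a^k$, and it commutes with $\pi$. So $\int_{M_k}\psi(\pi zx)\,dz=1$ for all $x$, and
\[
O_k^M(h_t)=\int_{X_a}\psi(\pi x)\Trs q_t(x^{-1}kx)\,dx .
\]
As $t\to0$, the part of the integral where $d(x,X_a^k)\ge1$ tends to zero by the Gaussian bound. The local Lefschetz theorem gives the limit $e(X_a^k)\Tr\eta(k)$.
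\end{proof}

\subsection{Nonelliptic elements}\label{snonell}
Let $\kappa_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$ be the heat kernel of the line.

\begin{prop}\label{propnonell}
For $\gamma$ as in \eqref{eqgamma} and $\mu\in\bR$,
\begin{equation}\label{eqorb}
O_\gamma(f_{\mu,t})=\kappa_t(\ell)\,e(X_a^k)\,\frac{\Trs\eta_{a,\mu}(k)}{\Delta_a(\gamma)}.
\end{equation}
For $[\gamma]\in[\Gamma_+]$, there are numbers $w_\mu(\gamma)$, which vanish when $\tau_\mu=0$, such that
\begin{equation}\label{eqw}
\vol(\Gamma_\gamma\backslash G_\gamma)\,O_\gamma(f_{\mu,t})=\ell_\gamma\,\kappa_t(\ell_\gamma)\,w_\mu(\gamma),\qquad\sum_\mu w_\mu(\gamma)e^{\mu\ell_\gamma}=\chi_\gamma .
\end{equation}
\end{prop}

\begin{proof}
The heat kernel of $L=\exp(\bR a)\times M$ is the product of $\kappa_t$ and that of $M$. By Lemma \ref{lemdescent} and \eqref{eqtau},
\[
O_\gamma(f_{\mu,t})=\kappa_t(\ell)\,\Delta_a(\gamma)^{-1}\,O_k^M\Big(e^{t(\mu^2-|\varrho_a|^2)}f_t^{M,\Lambda_{-1}(\fq^*_\bC)\otimes\eta_{a,\mu}}\Big).
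\]
By \eqref{eqeta}, Lemma \ref{lemLef} applies to the even and odd parts of $\eta_{a,\mu}$. This proves \eqref{eqorb}.

Now let $\gamma\in\Gamma$ be conjugate to \eqref{eqgamma}. The circle acts on $B_\gamma$ by translation along the first factor of $X_\gamma\simeq\bR\times X_a^k$, with generic orbits of length $\ell/m_\gamma$. So $B_\gamma/\mathbb S^1$ is an orbifold locally modelled on $X_a^k$, of volume $m_\gamma\vol(B_\gamma)/\ell$. Also, $\vol(B_\gamma)=n_\gamma\vol(\Gamma_\gamma\backslash G_\gamma)$. The Gauss--Bonnet theorem for orbifolds \cite{Sa} gives
\[
\ell\chi_\gamma=e(X_a^k)\vol(\Gamma_\gamma\backslash G_\gamma).
\]
By \eqref{eqorb} and \eqref{eqeta}, both identities in \eqref{eqw} hold with $w_\mu(\gamma)=\chi_\gamma\Trs\eta_{a,\mu}(k)/\Delta_a(e^{\ell a}k)$. The first one shows that $w_\mu(\gamma)=0$ if $\tau_\mu=0$.
\end{proof}

\subsection{Elliptic elements}\label{sell}
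The centraliser $H=\exp(\fp^T)\,T$ of $T$ is a fundamental Cartan subgroup of $G$, and also of $G_{k_0}^0$ for every $k_0\in T$. It has no real roots. Let $\Delta_G(h)=\prod_{\beta>0}(h^{\beta/2}-h^{-\beta/2})$ be a branch of its Weyl denominator near $k_0$.

Harish-Chandra's limit formula (\cite[Lemmas 23 and 28]{HC66}; see also \cite[Sections 17 and 37]{HC75}) provides a constant coefficient differential operator $\partial_{k_0}$ on $H$ such that, for every Schwartz function $f$,
\begin{equation}\label{eqHC}
O_{k_0}(f)=\lim_{\substack{h\to k_0\\h\text{ regular}}}\partial_{k_0}\Big(\Delta_G(h)\int_{H\backslash G}f(g^{-1}hg)\,dg\Big).
\end{equation}
The operator is a multiple of the product of the positive roots of $G_{k_0}$, but we do not need to know this.

\begin{prop}\label{propell}
If $\gamma$ is elliptic, $O_\gamma(f_{\mu,t})$ is a finite linear combination of the functions $t^{-j-1/2}$, $j=0,1,2,\dots$
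\end{prop}

\begin{proof}
We may assume that $\gamma=k_0\in T$ and, by Proposition \ref{proptau} (a), that $\fp^T=\bR b$ with $|b|=1$. Let $h=e^{sb}k$ with $s>0$ and $k\in T$. Choose the positive roots to include those of $\fn_b$. Then $\Delta_G(h)=\Delta_b(h)\Delta'(k)$, where $\Delta'$ comes from the roots that vanish on $b$ and is smooth near $k_0$.

If $k$ generates a dense subgroup of $T$, then $G_h=H$ and $X_b^k$ is a point. So \eqref{eqorb} gives
\[
\Delta_G(h)\int_{H\backslash G}f_{\mu,t}(g^{-1}hg)\,dg=\kappa_t(s)\,\Delta'(k)\Trs\eta_{b,\mu}(k).
\]
By continuity, this holds for all regular $h$ near $k_0$ with $s>0$. The right side is $\kappa_t(s)$ times a smooth function of $k$ that does not depend on $t$. By \eqref{eqHC}, $O_{k_0}(f_{\mu,t})$ is a fixed linear combination of derivatives of $\kappa_t$ at $0$. Those of odd order vanish, and $\kappa_t^{(2j)}(0)$ is a multiple of $t^{-j-1/2}$.
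\end{proof}

\section{A determinant formula for the Ruelle zeta function}\label{S4}

Parts i) and ii) of Theorem \ref{main} follow from one identity, which we now derive. Let $\cD_\mu(z)=\det(C^{\tau_\mu,\rho}+z)$, a meromorphic function on $\bC$. Its order $r_\mu$ at $z=0$ is the algebraic multiplicity of the eigenvalue $0$ of $C^{\tau_\mu,\rho}$, counted with signs. Sums and products over $\mu$ run over the finite set where $\tau_\mu\ne0$.

\begin{thm}\label{thmdet}
The series in \eqref{eqR} converges absolutely for $\Re\sigma\gg1$, and there is an odd polynomial $P$ such that
\begin{equation}\label{eqmain}
R_\rho(\sigma)=e^{P(\sigma)}\prod_\mu\cD_\mu\big(\sigma(\sigma-2\mu)\big)^{-1}.
\end{equation}
\end{thm}

\begin{proof}
By Propositions \ref{proptrace}, \ref{propnonell} and \ref{propell}, there are finitely many constants $d_{\mu,j}$ such that
\begin{equation}\label{eqheat}
e^{t\mu^2}\Tr e^{-tC^{\tau_\mu,\rho}}=\sum_jd_{\mu,j}\,t^{-j-1/2}+\sum_{[\gamma]\in[\Gamma_+]}\Tr[\rho(\gamma)]\,w_\mu(\gamma)\,\ell_\gamma\,\kappa_t(\ell_\gamma).
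\end{equation}
The terms of the last sum have absolute values adding up to at most $Ae^{At-c/t}$. For $\sigma,\ell>0$, we have
\begin{gather*}
\int_0^\infty e^{-t\sigma^2}\ell\,\kappa_t(\ell)\,\frac{dt}t=e^{-\sigma\ell},\\
\frac\partial{\partial s}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-j-3/2}e^{-t\sigma^2}dt=\Gamma(-j-\tfrac12)\,\sigma^{2j+1}.
\end{gather*}
Insert \eqref{eqheat} in \eqref{eqdet}, with $\lambda_0$ to the left of the spectrum. For large real $\sigma$, Fubini's theorem gives
\begin{equation}\label{eqSelberg}
\log\cD_\mu(\sigma^2-\mu^2)=P_\mu(\sigma)-\sum_{[\gamma]\in[\Gamma_+]}\Tr[\rho(\gamma)]\,w_\mu(\gamma)\,e^{-\sigma\ell_\gamma}.
\end{equation}
The series converges absolutely, and $P_\mu(\sigma)=-\sum_jd_{\mu,j}\Gamma(-j-\frac12)\sigma^{2j+1}$ is an odd polynomial.

Replace $\sigma$ by $\sigma-\mu$ in \eqref{eqSelberg} and sum over $\mu$. By \eqref{eqw}, the series add up to the one in \eqref{eqR}, which therefore converges absolutely in a half plane. We obtain \eqref{eqmain} for large real $\sigma$, hence on that half plane, with $P(\sigma)=\sum_\mu P_\mu(\sigma-\mu)$. Since $\tau_{-\mu}=\tau_\mu$, we have $P_{-\mu}=P_\mu$, so $P$ is odd.
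\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i), ii)]
The right side of \eqref{eqmain} is meromorphic on $\bC$, which proves i).

Write $\cD_\mu(z)=\cD^*_\mu z^{r_\mu}(1+\cO(z))$. Proposition \ref{proptau} (c) and Kuga's lemma give $\prod_\mu(\cD_\mu^*)^{-1}=T^*(F)$. In \eqref{eqmain}, we have $P(0)=0$, and we pair the factor of $\mu$ with that of $-\mu$. This gives
\[
R_\rho(\sigma)=T^*(F)\,\sigma^{-2r_0}\prod_{\mu>0}\big(\sigma^2(\sigma^2-4\mu^2)\big)^{-r_\mu}\,\big(1+\cO(\sigma)\big).
\]
So ii) holds with
\begin{equation}\label{eqconst}
C_\rho=\prod_{\mu>0}(-4\mu^2)^{-r_\mu},\qquad r_\rho=-2\sum_{\mu\ge0}r_\mu .\qedhere
\end{equation}
\end{proof}

\section{The Dirac inequality and acyclic twists}\label{S5}

It remains to show that $\Box^Z$ is invertible and that all $r_\mu$ vanish when $\rho$ is close to $\rho_0$. Section \ref{ssmall} is a lemma on representations of $K$, and Section \ref{sinv} applies it.

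\subsection{Small representations of $K$}\label{ssmall}
Fix positive roots for $(\fk,\ft)$, with half sum $\varrho_\fk$. The operator $\Omega_\fk=-\sum x_j^2$ acts on the irreducible module $E_\nu$ of highest weight $\nu$ by $|\nu+\varrho_\fk|^2-|\varrho_\fk|^2$. Let $\pm\beta_1,\dots,\pm\beta_n$ be the nonzero weights of $\fp_\bC$, with multiplicities. The convex hull of the weights of $\Lambda^\bullet\fp_\bC$ is
\[
\Pi=\Big\{\sum t_i\beta_i:|t_i|\le1\Big\}.
\]
It is invariant under $W$ and under $-1$.

Let $S$ be an irreducible complex module for the Clifford algebra of $\fp$, regarded as a $\fk$-module. Its weights are the $\frac12\sum\pm\beta_i$, so it is self dual and their convex hull is $\frac12\Pi$. The $\fk$-module $\operatorname{End}S$ is a quotient of the Clifford algebra, hence of $\Lambda^\bullet\fp_\bC$. We use two further facts.
\begin{itemize}
\item (Parthasarathy \cite{P}, \cite[Section II.6]{BW}.) The operator $\Omega_\fk$ acts on $S$ by a scalar $\omega_S$. If $\mathcal H$ is the space of smooth vectors of a unitary representation of $G$, the symmetric operator $D=\sum e_i\otimes c(e_i)$ on $\mathcal H\otimes S$ satisfies
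\begin{equation}\label{eqPar}
D^2=C^\fg+\Omega_\fk-\omega_S ,
\end{equation}
where $\Omega_\fk$ acts diagonally.
\item (Parthasarathy--Ranga Rao--Varadarajan \cite[Section 2]{PRV}.) The module $E_\nu\otimes E_{\nu'}^*$ contains $E_\lambda$, where $\lambda$ is the dominant $W$-conjugate of $\nu-\nu'$.
\end{itemize}

\begin{lem}\label{lemsmall}
If $\nu\in\Pi$ and $\Omega_\fk\ge\omega_S$ on $E_\nu\otimes S$, then $E_\nu$ occurs in $\Lambda^\bullet\fp_\bC$.
\end{lem}

\begin{proof}
We first find a summand $E_{\nu'}$ of $S$ with $\nu-\nu'\in\frac12\Pi$. There are finitely many summands and $\Pi$ is closed, so it is enough to do this with $(1-\epsilon)\nu$ in place of $\nu$, for each $0<\epsilon<1$. On the real space of weights, consider
\[
\varphi(\xi)=\sum_i\log\cosh\langle\beta_i,\xi\rangle-(1-\epsilon)\langle\nu,\xi\rangle .
\]
Since $\nu\in\Pi$, this depends only on the numbers $\langle\beta_i,\xi\rangle$, and $\varphi(\xi)\ge\epsilon\sum|\langle\beta_i,\xi\rangle|-n\log2$. So $\varphi$ attains its minimum. The sum is $W$-invariant and $\nu$ is dominant, so the minimum is attained at a dominant $\xi$. There
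\[
(1-\epsilon)\nu=\sum_i\tanh\langle\beta_i,\xi\rangle\,\beta_i .
\]
Take a strictly dominant $\xi'$ close to $\xi$ and orthogonal to no $\beta_i$, and choose the signs of the $\beta_i$ so that $\langle\beta_i,\xi'\rangle>0$. Then $\nu'=\frac12\sum\beta_i$ maximises $\langle\cdot,\xi'\rangle$ among the weights of $S$, so it is the highest weight of a summand. Moreover $0\le\tanh\langle\beta_i,\xi\rangle<1$, so $(1-\epsilon)\nu-\nu'\in\frac12\Pi$, as required.

By the second fact above and the self duality of $S$, the module $E_\nu\otimes S$ contains some $E_\lambda$ with $\lambda\in\frac12\Pi$. The hypothesis gives $|\lambda+\varrho_\fk|^2\ge\omega_S+|\varrho_\fk|^2$. On the other hand, every weight $\lambda'$ of $S$ satisfies $|\lambda'+\varrho_\fk|^2\le\omega_S+|\varrho_\fk|^2$, with equality only if it is the highest weight of a summand. Now $\lambda$ is a convex combination of weights of $S$, and the square of the norm is strictly convex. So $\lambda$ is itself such a highest weight. Hence $\operatorname{Hom}_\fk(E_\nu\otimes S,S)\ne0$, and $E_\nu$ occurs in $\operatorname{End}S$.
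\end{proof}

\subsection{Invertibility of the Casimir operator}\label{sinv}

\begin{prop}\label{propinv}
Let $\rho_0$ be acyclic and unitary, and let $\tau$ be an irreducible representation of $K$ with highest weight in $\Pi$. There is $\epsilon>0$ such that $C^{\tau,\rho}$ is invertible whenever $\rho$ is $\epsilon$-close to $\rho_0$.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the space of smooth functions $u:G\to\bC^r$ with $u(\gamma g)=\rho_0(\gamma)u(g)$. Right translation is unitary for the $L^2$ product on $\Gamma\backslash G$. A nonzero element of $\ker C^{\tau,\rho_0}$ defines a $K$-embedding of $E_\tau^*$ in $\ker(C^\fg|_{\mathcal H})$. Since $D^2\ge0$, \eqref{eqPar} gives $\Omega_\fk\ge\omega_S$ on $E_\tau^*\otimes S$. The highest weight of $E_\tau^*$ is also in $\Pi$, so $E_\tau^*$ occurs in $\Lambda^\bullet\fp_\bC$ by Lemma \ref{lemsmall}.

We thus get a nonzero $K$-map $\Lambda^\bullet\fp_\bC\to\ker(C^\fg|_{\mathcal H})$. By Kuga's lemma, this is a nonzero harmonic form with values in $F_0$. By Hodge theory, this contradicts acyclicity. So the self-adjoint elliptic operator $C^{\tau,\rho_0}$ has no kernel, and it is an isomorphism of Sobolev spaces $H^1\to H^{-1}$.

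The operator $C^{\tau,\rho}$ is obtained from $C^{\tau,\rho_0}$ by replacing the connection $\nabla$ with $\nabla+\alpha$ in the Bochner Laplacian. Integrating by parts, with components taken in an orthonormal frame, we get
\[
\big\langle(C^{\tau,\rho}-C^{\tau,\rho_0})u,v\big\rangle=\int_Z\sum_i\Big(\langle\alpha_iu,\nabla_iv\rangle-\langle\alpha_i\nabla_iu,v\rangle-\langle\alpha_i^2u,v\rangle\Big).
\]
So the difference has norm $\cO(\epsilon)$ from $H^1$ to $H^{-1}$, and $C^{\tau,\rho}$ is invertible for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)]
We claim that every irreducible constituent of $\tau_\mu$ has its highest weight in $\Pi$. If not, choose a highest weight $\nu\notin\Pi$ of largest norm. If $\nu$ were a weight of another constituent $E_{\nu'}$, it would lie in the convex hull of $W\nu'$. This would force $\nu'\notin\Pi$ and $|\nu'|>|\nu|$, which is impossible. So $\nu$ has nonzero multiplicity in $\tau_\mu$, contrary to Proposition \ref{proptau} (d).

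Apply Proposition \ref{propinv} to the finitely many constituents of the $\tau_\mu$ and of $\Lambda^\bullet\fp^*_\bC$. For small $\epsilon$, the operator $\Box^Z$ is invertible and $r_\mu=0$ for all $\mu$. By \eqref{eqconst}, $C_\rho=1$ and $r_\rho=0$. Part ii) then gives $R_\rho(0)=T_{\rm CM}(F)$.
\end{proof}

\end{document}
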